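\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\newcommand{\kk}{\mathbf k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\What}{\widehat W}
\newcommand{\im}{\operatorname{Im}}

\title[Cotangent Bundles and Affine Schubert Varieties]{Cotangent Bundles of Partial Flag Varieties in Affine Schubert Varieties: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/P$ be a partial flag variety of $G=SL_n$ over an algebraically closed field.
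Lakshmibai and Singh compactified $T^*G/P$ inside an affine partial flag variety, and found the smallest Schubert variety $X_\cP(\kappa)$ containing this compactification.
We give a short proof of their theorem, with no computation in the Bruhat order, by showing directly that a general cotangent vector lands in the cell of $\kappa$.
We also recover their formula for $\dim X_\cP(\kappa)$ and their results on conormal varieties of Schubert divisors.
\end{abstract}

\maketitle

\section{Introduction}
Let $\kk$ be an algebraically closed field of any characteristic, let $G=SL_n(\kk)$, and let $LG=SL_n(\kk[t,t^{-1}])$.
Lusztig (cf.\ \cite{Lu}) realized the variety of nilpotent matrices as an open subset of a Schubert variety in the affine Grassmannian.
Lakshmibai (cf.\ \cite{La}) obtained a similar realization of the cotangent bundle of a Grassmannian, in a two-step affine flag variety.
Her construction was extended to cominuscule Grassmannians in \cite{LRS}, and to $T^*G/B$ in \cite{LSS}.
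In the last case the image is in general no longer dense in a Schubert variety.

\medskip
Now let $P\subset G$ be any standard parabolic subgroup, $\fu$ the Lie algebra of its unipotent radical, and $\cP\subset LG$ the group of polynomial loops whose value at $t=0$ lies in $P$.
Lakshmibai and Singh (\cite{LS1} over $\mathbb C$, and \cite{LS2} in general) study the map
$$\phi_P:T^*G/P=G\times^P\fu\longrightarrow LG/\cP,\qquad (g,X)\longmapsto g(1-t^{-1}X)\cP .$$
Their main theorem states that the closure of $\im\phi_P$ is a compactification of $T^*G/P$ contained in the Schubert variety $X_\cP(\kappa)$ of an explicit element $\kappa\in\What^\cP$, and that $\kappa$ is minimal for this property.

\medskip
The proof in \cite{LS1,LS2}, the only one we know of, starts from a matrix $Z$ with dense $P$-orbit in $\fu$.
It computes the Bruhat cell of $1-t^{-1}Z$, which is indexed by an auxiliary element $\varpi$, and constructs two permutations relating $\varpi$ to $\kappa$.
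A comparison rule for the affine Bruhat order is then applied in five cases to show that $X_\cP(\kappa)$ is stable under polynomial loops, and in three more to show that $\kappa\in\What^\cP$.
Minimality needs a further argument with lengths.

\medskip
In this paper, we replace these steps by two observations.
\begin{enumerate}
\item The matrix $h=(1-t^{-1}Z)(1-tZ^\top)^{-1}\kappa^{-1}$ has no pole at $t=0$, because a sum telescopes. Hence $\phi_P(g,Z)=gh\kappa\cP$ with $h$ a polynomial loop.
\item Lower unitriangular matrices fix the point $\kappa\cP$.
\end{enumerate}
For general $g$, the matrix $gh(0)$ is an upper triangular matrix times a lower unitriangular one.
So $\phi_P(g,Z)$ lies in the cell of $\kappa$ itself, and this gives the containment and the minimality together (Theorem \ref{main}).

\medskip
The map $\phi_P$, the element $\kappa$, the tableau with its red and blue entries, and the idea of testing on $Z$ are due to Lakshmibai and Singh.
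The matrix $(1-tZ^\top)^{-1}$ also occurs in their work, as a factor in the two-sided reduction of $1-t^{-1}Z$ to $\varpi$.
We number the tableau differently, so that $Z$ matches $\kappa$ without any reordering.
The density of the orbit of $Z$ is well known (cf.\ \cite{H,BHRR}); we include the usual proof by the dimension of a centralizer (cf.\ \cite{Ba,LS1}).
Our contribution is the direct passage from $Z$ to the cell of $\kappa$.

\medskip
The sections are arranged as follows.
In \S2, we fix notation for the loop group.
In \S3, we check that $\phi_P$ is an immersion.
In \S4, we prove the main theorem, and then compute $\dim X_\cP(\kappa)$.
For completeness, we treat in \S5 the other result of \cite{LS2}, on conormal varieties of Schubert divisors, by a shortened form of the original argument.

\section{The Loop Group}
In this section, we recall the standard facts on affine Schubert varieties that we use.
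A general reference is \cite{Ku}.

\subsection{Notation}
From now on we enlarge $G$, $LG$ and their parabolic subgroups by the constant scalars.
Thus $G$ becomes $GL_n(\kk)$, and $LG$ becomes the group of matrices over $\kk[t,t^{-1}]$ with determinant in $\kk^\times$.
This changes neither the flag varieties, nor the orbits in them, nor the map $\phi_P$, and it spares us some signs.

Let $B\subset G$ be the group of upper triangular matrices, and $U^-$ the group of lower triangular matrices with $1$ on the diagonal.
The set $BU^-$ is open and dense in $G$.
We write $e_i$ for the standard basis vectors and $E_{i,j}$ for the matrix units.

Fix $0=d_0<d_1<\cdots<d_r=n$.
Put $\lambda_a=d_a-d_{a-1}$, and put $\rho(i)=a$ for $d_{a-1}<i\le d_a$.
The group $P$ consists of the invertible matrices in the span of the $E_{i,j}$ with $\rho(i)\le\rho(j)$, and $\fu$ is the span of the $E_{i,j}$ with $\rho(i)<\rho(j)$.
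Thus
\begin{equation}\label{dimP}
\dim P=\dim\fu+\sum_a\lambda_a^2,\qquad 2\dim G/P=n^2-\sum_a\lambda_a^2 .
\end{equation}
Let $L^+G\subset LG$ be the subgroup of matrices with entries in $\kk[t]$.
The groups $\cB$ and $\cP$ are the preimages of $B$ and $P$ under the map $L^+G\to G$, $h\mapsto h(0)$.

\subsection{The Weyl Group}\label{weyl}
The affine Weyl group $\What$ is the group of matrices $w=\sum_i t^{c_i}E_{i,x_i}$, where $(x_1,\ldots,x_n)$ is a permutation of $(1,\ldots,n)$ and the $c_i$ are integers with sum $0$.
For such a matrix,
\begin{equation}\label{conj}
w^{-1}e_j=t^{-c_j}e_{x_j},\qquad w^{-1}E_{i,j}\,w=t^{c_j-c_i}E_{x_i,x_j}.
\end{equation}
The real root vectors are the $t^mE_{i,j}$ with $i\ne j$.
Write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.
The root of $t^mE_{i,j}$ is positive when $m\ge[i>j]$, and is a root of $\cP$ when $m\ge[\rho(i)>\rho(j)]$.
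The set $\What^\cP$ of minimal coset representatives consists of those $w$ for which $wE_{x,y}w^{-1}$ is positive whenever $x<y$ and $\rho(x)=\rho(y)$.

\subsection{Schubert Varieties}
For $w\in\What$, the \emph{cell} $C(w)$ is the $\cB$-orbit of the point $w\cP$ in the ind-variety $LG/\cP$.
Its closure is the \emph{Schubert variety} $X_\cP(w)$, which is irreducible, projective, and $\cB$-stable.
For $v,w\in\What^\cP$, we have $X_\cP(v)\subset X_\cP(w)$ if and only if $v\le w$, and $\dim X_\cP(w)$ is the length $l(w)$.

For any $w\in\What$, the dimension of $C(w)$ is the number of positive real roots $\alpha$ for which $w^{-1}\alpha$ is not a root of $\cP$.
By \eqref{conj}, this reads
\begin{equation}\label{dim}
\dim X_\cP(w)=\sum_{i\ne j}\max\bigl(0,\ c_i-c_j+[\rho(x_i)>\rho(x_j)]-[i>j]\bigr).
\end{equation}
Formula \eqref{dim} is not needed for the main theorem.

\section{The Embedding of the Cotangent Bundle}
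In this section, we verify that $\phi_P$ identifies $T^*G/P$ with a locally closed subvariety of $LG/\cP$.

\subsection{The Map $\phi_P$}
The trace form identifies $\fu$ with the dual of $\mathfrak{gl}_n/\operatorname{Lie}P$.
Hence $T^*G/P=G\times^P\fu$, the quotient of $G\times\fu$ by the relation $(g,X)\sim(gp,p^{-1}Xp)$ for $p\in P$.
Replacing $(g,X)$ by $(gp,p^{-1}Xp)$ multiplies $g(1-t^{-1}X)$ on the right by $p$.
So
$$\phi_P(g,X)=g(1-t^{-1}X)\cP$$
defines a $G$-equivariant morphism $T^*G/P\to LG/\cP$.

\begin{lemma}\label{immersion}
The map $\phi_P$ is a locally closed immersion.
\end{lemma}
\begin{proof}
Let $L^{--}G$ be the group of matrices in $SL_n(\kk[t^{-1}])$ with constant term $1$.
We use the openness of the big cell: multiplication $L^{--}G\times L^+G\to LG$ is an open immersion (see \cite{Fa}, or \cite[\S1]{BL} in characteristic $0$).
Dividing by $\cP$ gives an open immersion
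$$L^{--}G\times G/P\longrightarrow LG/\cP,\qquad (y,gP)\longmapsto yg\cP.$$
The map $\phi_P$ is its composite with $(g,X)\mapsto(1-t^{-1}gXg^{-1},\,gP)$.
The latter is a closed immersion, since $(g,X)\mapsto(gXg^{-1},gP)$ embeds $T^*G/P$ as a subbundle of $\mathfrak{gl}_n\times G/P$.
\end{proof}

\section{The Element $\kappa$}
In this section, we read off $\kappa$ and $Z$ from a single tableau and prove the main theorem.

\subsection{The Tableau}\label{tableau}
Take left-aligned rows of $\lambda_1,\ldots,\lambda_r$ boxes, from top to bottom.
There are $s=\max_a\lambda_a$ columns, which may have gaps.
For $1\le j\le n$, let $R_j=\{a:\lambda_a\ge j\}$ be the set of rows meeting column $j$, and let $\nu_j=\#R_j$.
Thus $\nu_1\ge\cdots\ge\nu_n$, $\sum_j\nu_j=n$, and $\nu_j=0$ exactly when $j>s$.
The sets $R_j$ are nested, so
\begin{equation}\label{squares}
\sum_{i,j}\min(\nu_i,\nu_j)=\sum_{i,j}\#(R_i\cap R_j)=\sum_a\lambda_a^2 .
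\end{equation}

Colour the top box of each column \emph{red}, and all other boxes \emph{blue}.
Write $d_{a-1}+1,\ldots,d_a$ in row $a$, filling first the red boxes and then the blue boxes, each from left to right.
The entry $x$ then lies in row $\rho(x)$.

Let $x_1<\cdots<x_s$ be the red entries, so that $x_j$ is the top of column $j$.
Let $x_{s+1},\ldots,x_n$ be the blue entries, read from the bottom row upwards, and from left to right within a row.
This list has the following property:
\begin{equation}\label{sorted}
i>j\ \text{ and }\ \nu_i=\nu_j\quad\Longrightarrow\quad\rho(x_i)\le\rho(x_j).
\end{equation}
Indeed, if $\nu_i=\nu_j>0$, then $R_i=R_j$, and the two columns start in the same row.
If $\nu_i=\nu_j=0$, then both entries are blue, and the blue entries are read upwards.

\subsection{The Matrices $\kappa$ and $Z$}
Set
$$\kappa=\sum_{j=1}^n t^{\nu_j-1}E_{j,x_j}\in\What .$$
This is the element $\kappa$ of \cite[\S4]{LS2}.
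There too the red entries of a row are its smallest ones, one for each column starting in that row, and our list $x_1,\ldots,x_n$ is written $l(1),\ldots,l(s),m(1),\ldots,m(n-s)$.

Let $Z$ be the shift up the columns: $Ze_x=0$ if $x$ is red, and otherwise $Ze_x=e_y$, where $y$ is the nearest entry above $x$ in its column.
Then $Z\in\fu$, and the columns are the Jordan chains of $Z$.
The transpose $Z^\top$ is the shift down the columns.

\begin{example}
For $(\lambda_a)=(1,4,4,2,6)$, the example used in \cite{LS2}, our filling is as follows, with the red entries in bold:
$$\begin{matrix}
\mathbf 1\\
5&\mathbf 2&\mathbf 3&\mathbf 4\\
6&7&8&9\\
10&11\\
14&15&16&17&\mathbf{12}&\mathbf{13}
\end{matrix}$$
Here $(\nu_1,\ldots,\nu_6)=(5,4,3,3,1,1)$ and
$$(x_j)=(1,2,3,4,12,13,\ 14,15,16,17,10,11,6,7,8,9,5).$$
On the third column, $Z$ acts by $e_{16}\mapsto e_8\mapsto e_3\mapsto0$.
\end{example}

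\begin{lemma}\label{dense}
The points $(g,Z)$, $g\in G$, are dense in $T^*G/P$.
\end{lemma}
\begin{proof}
A matrix commuting with $Z$ is determined by its values on the basis vectors at the bottoms of the columns, and the value for column $j$ lies in $\ker Z^{\nu_j}$.
This kernel has dimension $\sum_i\min(\nu_i,\nu_j)$.
By \eqref{squares}, the stabilizer of $Z$ in $P$ has dimension at most $\sum_a\lambda_a^2$.
By \eqref{dimP}, the $P$-orbit of $Z$ has dimension at least $\dim\fu$, and so it is dense in $\fu$.
The lemma follows, since $(g,pZp^{-1})\sim(gp,Z)$.
\end{proof}

\begin{lemma}\label{fixed}
We have $u\kappa\cP=\kappa\cP$ for all $u\in U^-$. Moreover, $\kappa\in\What^\cP$.
\end{lemma}
\begin{proof}
By \eqref{conj},
$$\kappa^{-1}u\kappa=1+\sum_{i>j}u_{i,j}\,t^{\nu_j-\nu_i}E_{x_i,x_j}.$$
No exponent is negative, and the constant term is block upper triangular by \eqref{sorted}.
So $\kappa^{-1}u\kappa\in\cP$.

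The entries of each row occur in increasing order in the list $x_1,\ldots,x_n$.
So if $x_i<x_j$ lie in the same row, then $i<j$, and $\kappa E_{x_i,x_j}\kappa^{-1}=t^{\nu_i-\nu_j}E_{i,j}$ is positive.
\end{proof}

\begin{theorem}[Lakshmibai--Singh]\label{main}
We have $\im\phi_P\subset X_\cP(\kappa)$, and the closure of $\im\phi_P$ in $X_\cP(\kappa)$ is a $G$-stable compactification of $T^*G/P$.
The element $\kappa\in\What^\cP$ is the least one for which this containment holds: if $w\in\What^\cP$ and $\im\phi_P\subset X_\cP(w)$, then $\kappa\le w$.
\end{theorem}
\begin{proof}
Let $p=(1-tZ^\top)^{-1}=\sum_{i\ge0}(tZ^\top)^i$.
This is a polynomial matrix with $\det p=1$ and $p(0)=1$, so $p\in\cP$.
We claim that
$$h=(1-t^{-1}Z)\,p\,\kappa^{-1}\in LG$$
lies in $L^+G$.
By \eqref{conj}, we have $he_j=t^{-\nu_j}(t-Z)p\,e_{x_j}$.
If $\nu_j=0$, this vector is polynomial.
If $\nu_j=m>0$, let $f_1=e_{x_j},f_2,\ldots,f_m$ be the basis vectors of column $j$, from the top down.
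Then $Zf_1=0$ and $Zf_i=f_{i-1}$ for $i>1$, so
$$(t-Z)p\,e_{x_j}=(t-Z)(f_1+tf_2+\cdots+t^{m-1}f_m)=t^mf_m .$$
Hence $he_j=f_m$, and the claim is proved.

Now let $g$ lie in the dense open subset $BU^-h(0)^{-1}$ of $G$.
Choose $u\in U^-$ with $gh(0)u\in B$, that is, with $ghu\in\cB$.
Lemma \ref{fixed} gives
$$\phi_P(g,Z)=gh\kappa p^{-1}\cP=gh\kappa\cP=(ghu)\,\kappa\cP\in C(\kappa).$$
By Lemma \ref{dense}, these points $(g,Z)$ are dense in $T^*G/P$.
Therefore $\im\phi_P\subset X_\cP(\kappa)$.
Any Schubert variety containing $\im\phi_P$ meets the orbit $C(\kappa)$, and so, being closed and $\cB$-stable, it contains $X_\cP(\kappa)$.

Finally, the closure of $\im\phi_P$ is projective because $X_\cP(\kappa)$ is, and it is $G$-stable because $\phi_P$ is equivariant.
By Lemma \ref{immersion}, it contains $T^*G/P$ as a dense open subvariety.
\end{proof}

We next recover the dimension formula of \cite{LS2}.

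\begin{prop}\label{length}
Let $\beta_a$ be the number of blue boxes in row $a$. Then
$$\dim X_\cP(\kappa)=l(\kappa)=2\dim G/P+\sum_{a<b}\beta_a\lambda_b .$$
\end{prop}
\begin{proof}
The terms of \eqref{dim} with $i>j$ vanish for $w=\kappa$, so
$$\dim X_\cP(\kappa)=\sum_{i<j}(\nu_i-\nu_j)+\#\{(i,j): i<j,\ \rho(x_i)>\rho(x_j)\}.$$
The first sum is $\frac12\sum_{i,j}\bigl(\nu_i+\nu_j-2\min(\nu_i,\nu_j)\bigr)=n^2-\sum_a\lambda_a^2=2\dim G/P$.
In the list $x_1,\ldots,x_n$, a red entry is preceded by no entry of a lower row, while a blue entry is preceded by every entry of every lower row.
So the second term is $\sum_{a<b}\beta_a\lambda_b$.
\end{proof}

\begin{cor}
Let $P\ne G$. Then $\im\phi_P$ is dense in $X_\cP(\kappa)$ if and only if $P$ is maximal.
\end{cor}
\begin{proof}
The first row has no blue box, and every other row begins with one.
So the sum in Proposition \ref{length} vanishes exactly when $r\le2$.
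\end{proof}

\section{Conormal Varieties of Schubert Divisors}
In this section, we show that $\phi_P$ identifies the conormal variety of a Schubert divisor with an open subset of an affine Schubert variety.
We follow the plan of \cite[\S5]{LS2}.
Representing the divisor by the longest element of its coset, rather than the shortest, leaves only a $2\times2$ computation.

\subsection{Schubert Divisors}
Let $w_0$ be the permutation $i\mapsto n+1-i$, and $s_i$ the transposition of $i$ and $i+1$.
The Schubert divisors of $G/P$ are the varieties $X_P(w)=\overline{BwP/P}$ with
$$w=w_0s_d=s_kw_0,\qquad d\in\{d_1,\ldots,d_{r-1}\},\quad k=n-d .$$
The \emph{conormal variety} $N^*X_P(w)$ is the closure in $T^*G/P$ of the conormal bundle of $BwP/P$.
It is irreducible of dimension $\dim G/P$.
Define $v_k\in\What$ by
$$v_k=\sum_i t^{c_i}E_{i,n+1-i},\qquad c_k=-1,\quad c_{k+1}=1,\quad c_i=0\ \text{ otherwise}.$$

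\begin{prop}[Lakshmibai--Singh]\label{divisor}
The map $\phi_P$ identifies $N^*X_P(w)$ with a dense open subvariety of $X_\cP(v_k)$.
\end{prop}
\begin{proof}
A covector $(w,X)$ is conormal to $BwP/P$ when $wXw^{-1}$ is trace-orthogonal to all upper triangular matrices, that is, when $wXw^{-1}$ is strictly upper triangular.
The only pair $i<j$ with $w(i)<w(j)$ is $(d,d+1)$, so the conormal space is the line $\kk E_{d,d+1}$.
The diagonal torus is transitive on the nonzero vectors of this line.
Hence the $B$-orbit of $\xi=(w,E_{d,d+1})$ is dense in $N^*X_P(w)$.

We have $\phi_P(\xi)=(1-t^{-1}E_{k,k+1})\,w\cP$.
In rows and columns $k,k+1$, factor
$$\begin{pmatrix}1&-t^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}-1&0\\t&1\end{pmatrix}
\begin{pmatrix}0&t^{-1}\\t&0\end{pmatrix}
\begin{pmatrix}1&0\\-t&1\end{pmatrix}.$$
The first factor lies in $\cB$, and the second is $v_kw^{-1}$.
The third is congruent to $1$ modulo $t$, so it fixes $w\cP$.
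Thus $\phi_P(\xi)\in C(v_k)$, and so $\phi_P(N^*X_P(w))\subset X_\cP(v_k)$.

By Lemma \ref{immersion}, it remains to show that $\dim X_\cP(v_k)=\dim G/P$.
For $i<j$, put $\epsilon_{ij}=[\rho(n+1-i)>\rho(n+1-j)]$.
These numbers have sum $\dim G/P$, and $\epsilon_{ij}=1$ if $i\le k<j$.
The terms $(i,j)$ and $(j,i)$ of \eqref{dim} add up to
$$\max(0,\,c_i-c_j+\epsilon_{ij})+\max(0,\,c_j-c_i-1).$$
For $i<k$, this exceeds $\epsilon$ by $1$ at the pair $(i,k)$ and falls short by $1$ at $(i,k+1)$.
For $j>k+1$, it exceeds $\epsilon$ by $1$ at $(k+1,j)$ and falls short by $1$ at $(k,j)$.
At every other pair, including $(k,k+1)$, it equals $\epsilon$.
The total is therefore $\dim G/P$.
\end{proof}

\begin{cor}
The conormal variety of a Schubert divisor in $G/P$ is normal and Cohen--Macaulay.
In positive characteristic, it is Frobenius split.
\end{cor}
\begin{proof}
Every Schubert variety in an affine partial flag variety of $SL_n$ has these properties (see \cite{Fa} and \cite[Theorem 0.3]{PR}), and they pass to open subvarieties.
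\end{proof}

\end{document}
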